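\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tG}{\tilde G}
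\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Db}{D^{\mathrm b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Canonical tilting bundles: all Grassmannians and flag varieties of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for a tilting bundle on the cotangent bundle of every Grassmannian, and of every partial flag variety of type A. The bundle is built from the equivariant cohomology of Hessenberg varieties. It is an iterated extension of Schur functors of tautological bundles, indexed by tableaux. Its indecomposable summands are computed by a finite recursion, and their endomorphism algebra is Koszul. For Grassmannians they are invariant under the equivalence of Cautis, Kamnitzer and Licata, and for 2-planes they are the bundles found by Tseu.
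\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\C$.

\subsection{Background}
A vector bundle $\cE$ on a smooth variety $X$ is \emph{tilting} if $\Ext^{>0}(\cE,\cE)=0$ and $\cE$ classically generates $\Db(X)$. Fix positive integers $n_1,\dots,n_e$ with sum $N$, put $W=\C^N$, and consider the cotangent bundle of a partial flag variety,
\[
X=\{(V_\bullet,x)\mid 0=V_0\subset\dots\subset V_e=W,\ \dim V_k/V_{k-1}=n_k,\ xV_k\subset V_{k-1}\}.
\]
Write $Q_k=V_k/V_{k-1}$, $G=\GL(W)$ and $\tG=G\times\C^\times$. For $e=2$ we have $X=T^*\Gr(n,N)$, and we write $V=Q_1$, $Q=Q_2$.

Tilting bundles on $X$ exist by the work of Kaledin \cite{Kal} and Bezrukavnikov--Mirkovi\'c \cite{BM}. The associated t-structures and their relation to canonical bases are studied in \cite{ACR,DK}. Webster \cite{W3} describes tilting bundles through the Coulomb branch, as modules over a projective coordinate ring.

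Much less is known about what these bundles are in terms of the tautological ones. On $T^*\mathbb P^{N-1}$ they are sums of line bundles. Tseu \cite[Theorem 1.2]{Ts} constructed a tilting bundle on $T^*\Gr(2,N)$ from Schur functors of $V$ and $N-1$ iterated extensions. He also proved that it is invariant under the flop and that its endomorphism algebra is Koszul. Suter and Webster \cite{SuW} treated $T^*\Gr(2,4)$ and asked which summands appear in higher rank. We extend Tseu's three results to all Grassmannians, and the construction and Koszulity to every $X$.

\subsection{Example}\label{sec:ex}
Let $X=T^*\Gr(n,N)$ with $2n\le N$, and mark the points $\vt_1=n-\frac34$ and $\vt_2=N-n-\frac14$ on the real line. We attach a bundle $\cB_\theta$ to each generic finite set $\theta\subset\R$. It is an iterated extension of bundles $\bS^{\la^{(1)}}V\otimes\bS^{\la^{(2)}}Q$, which we call its \emph{layers}. There is one layer for each way of writing $\theta$ into a pair of Young diagrams, subject to three rules:
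\begin{itemize}
\item the corner entry of $\la^{(k)}$ exceeds $\vt_k$;
\item a step to the right raises the entry by more than $1$;
\item a step down does not lower the entry by $1$ or more.
\end{itemize}

Take a \emph{path} $\theta_1<\dots<\theta_d$, meaning that exactly the consecutive entries are at distance less than $1$. Place it so that $\theta_1<\vt_1<\theta_2$ and $\theta_{d-1}<\vt_2<\theta_d$. The second diagram is then a column $\theta_d,\theta_{d-1},\dots$, possibly empty.

If $n=2$, the remaining entries must fill two rows of equal length, the even-numbered ones above the odd-numbered ones. So the layers are the bundles $\det(V)^i\otimes\bigwedge^{d-2i}Q$, each occurring once. Such paths exist for $N-2\le d\le 2N-4$. They give Tseu's $N-1$ extensions, twisted by $\det V$ (Remark~\ref{rmk:tseu}).

On $T^*\Gr(3,6)$, the path with $d=3$ gives a bundle of rank $12$. Its layers are $\det V$ (twice), $\bigwedge^2V\otimes Q$ and $\det Q$.

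\subsection{Main results}
Fix real numbers $\vt_k\in(n_k-1,n_k)$ that are distinct modulo $\Z$. A \emph{configuration} is a point $\theta\in\R^d$, $d\ge0$, with $\theta_a-\theta_b\notin\{0,\pm1\}$ for $a\ne b$ and $\theta_a\neq\vt_k$.

Let $S=\C[y_1,\dots,y_d]$. For $\bk\in\{0,\dots,e\}^d$, let $M_\theta(\bk)$ consist of the tuples $(g_w)_{w\in\fS_d}$ of elements of $S$ such that
\begin{enumerate}
\item[(a)] $y_a-y_b$ divides $g_w+g_{(ab)w}$ whenever $|\theta_a-\theta_b|<1$;
\item[(b)] $y_a^{r}$ divides $g_w$, where $r=\#\{l\le k_{w^{-1}(a)}\mid\theta_a<\vt_l\}$.
\end{enumerate}
Up to signs, (a) is the usual presentation of the equivariant cohomology of a regular semisimple Hessenberg variety \cite{Ty}. Define
\begin{equation}\label{eq:def}
\cB_\theta=\Bigl(\bigoplus_{\bk}M_\theta(\bk)\otimes V_{k_1}\otimes\dots\otimes V_{k_d}\Bigr)\Big/\sim.
\end{equation}
The relations match the inclusions among the $M_\theta(\bk)$ with those among the $V_k$, multiplication by $(y_{w(a)})_w$ with $x$ on the $a$th factor, and right translation of $w$ with permutation of the factors. They are those of a tensor product over the algebra $A$ of \S\ref{sec:taut}.

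A \emph{shape} is a tuple of partitions $\la=(\la^{(1)},\dots,\la^{(e)})$. Put $\cQ_\la=\bigotimes_k\bS^{\la^{(k)}}Q_k$. The shape is \emph{good} if $\cQ_\la\ne0$, that is, if each $\la^{(k)}$ has at most $n_k$ rows. Otherwise it is \emph{bad}. The box $(i,j,k)$ in row $i$ and column $j$ of $\la^{(k)}$ has \emph{content} $j-i$ and \emph{position} $\vt_k+j-i$. A \emph{$\theta$-tableau} is a bijective filling $T$ of a shape by the entries of $\theta$ such that
\[
T(1,1,k)>\vt_k,\quad T(i,j+1,k)>T(i,j,k)+1,\quad T(i+1,j,k)>T(i,j,k)-1.
\]
Its \emph{degree} is a sum of contributions of two kinds.
\begin{itemize}
\item Two entries at distance less than $1$ contribute $+1$ if the larger lies in a later component, or in an earlier row of the same component. Otherwise they contribute $-1$.
\item An entry $t$ in component $k$ contributes $\#\{l>k\mid\vt_l<t\}+\#\{l<k\mid\vt_l>t\}$, diminished by $1$ if $t<\vt_k$.
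\end{itemize}

Let $\theta(\la)$ be the configuration with entries $\vt_k+j-i+\epsilon(i+j)$, where $(i,j,k)$ runs over the boxes of $\la$ and $\epsilon>0$ is small. Put $\cB_\la=\cB_{\theta(\la)}$. The \emph{beads} $\beta_1>\dots>\beta_N>0$ of a good shape are the numbers $\vt_k+\la^{(k)}_i-i+1$ with $1\le i\le n_k$. Call $\la$ \emph{restricted} if $\beta_N<1$ and $\beta_i-\beta_{i+1}\le1$ for all $i$. A restricted shape is determined by the sequence of classes $\beta_i+\Z$, and these classes can come in any order. So there are $N!/\prod_k n_k!$ restricted shapes.

\begin{thm}\label{thm:main}
Let $n_1,\dots,n_e$ be arbitrary.
\begin{enumerate}
\item[(i)] Each $\cB_\theta$ is a $\tG$-equivariant vector bundle. It is an iterated extension of the bundles $\cQ_\la\langle-\deg T\rangle$, one for each $\theta$-tableau $T$ of good shape $\la$.
\item[(ii)] $\Ext^{>0}(\cB_\theta,\cB_{\theta'})=0$ for all configurations $\theta,\theta'$.
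\item[(iii)] The sum of the $\cB_\la$ over restricted $\la$ is a tilting bundle on $X$.
\end{enumerate}
\end{thm}

For good $\la$, the layer $\cQ_\la$ occurs exactly once in $\cB_\la$. Let $\cE_\la$ be the indecomposable $\tG$-equivariant summand that contains it.

\begin{thm}\label{thm:koszul}
For restricted $\la$, the $\cE_\la$ are indecomposable as ordinary vector bundles. Their sum $\cE$ is tilting, and $\End(\cE)$ is Koszul. The layers of $\cE_\la$ are given by the recursion of Proposition~\ref{prop:rec}.
\end{thm}

Reordering the pairs $(n_k,\vt_k)$ replaces $X$ by a flop $X'$. We denote its bundles by $\cB'_\theta$ and $\cE'_\la$.

\begin{thm}\label{thm:flop}
There is an equivalence $\Db(X)\simeq\Db(X')$ sending $\cB_\theta$ to $\cB'_\theta$ and $\cE_\la$ to $\cE'_\la$. In the setting of \S\ref{sec:ex}, let $\bT$ be the equivalence of \cite{CKL}, and let $V'$ be the rank $n$ tautological quotient on $X'=T^*\Gr(N-n,N)$. Then
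\[
\bT(\cB_\theta\otimes\det V^{-1})\cong\cB'_\theta\otimes\det V'^{-1},\qquad
\bT(\cE_\la\otimes\det V^{-1})\cong\cE'_\la\otimes\det V'^{-1}.
\]
\end{thm}

The $\cB_\la$ are decomposable in general, and for the layers of $\cE_\la$ we obtain a recursion, not a closed formula. We do not carry out the comparison with the canonical basis of Varagnolo and Vasserot that \cite{Ts} makes for $n=2$.

The proofs compare equivariant sheaves on $X$ with Webster's weighted KLR algebras \cite{W1} for the Jordan quiver. The tableaux and the configurations $\theta(\la)$ are taken from his paper \cite{W2}, and Proposition~\ref{prop:wall} is a version of the change-of-charge equivalences there. Without the corner condition, the tableaux are Gasharov's $P$-tableaux \cite{Ga}, and the first part of the degree is essentially the statistic of Shareshian and Wachs \cite{SW}. What is new is the passage from these objects to bundles on $X$.

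\section{Preliminaries}

\subsection{Tautological bundles}\label{sec:taut}
Let $\C^\times$ scale $x$ with weight two and act trivially on $W$. Linearize the $V_k$ so that the inclusions $V_k\to V_{k+1}$ and the maps $x\colon V_{k+1}\to V_k$ have degree one. Give $Q_k$ the linearization induced from $V_k$. The shift $\langle-1\rangle$ raises degrees by one. All $\Hom$ spaces are graded, and a subscript $G$ denotes invariants.

Write $X=G\times^P\fn$, and let $L=\prod_k\GL(Q_k)$ be the Levi subgroup of $P$. The \emph{layers} of a $\tG$-bundle are the homogeneous bundles given by the irreducible $L\times\C^\times$-constituents of its fibre at the base point. The bundle is an iterated extension of its layers. To see this, filter the corresponding $\C[\fn]$-module by the weights of its generators under a central cocharacter of $L$ that is positive on $\fn$.

Let $Z$ be the linear category with objects $0,\dots,e$ and morphisms $Z(k,k')=y^{(k-k')_+}\C[y]$, where $u_+=\max(u,0)$. The morphism $y^r\colon k\to k'$ has degree $2r+k'-k$. Put $A=Z^{\otimes d}\rtimes\fS_d$, with objects $\bk\in\{0,\dots,e\}^d$. Left modules are covariant functors and right modules are contravariant ones. With $P_k=Z(-,k)$, the simple $Z$-modules have the resolutions
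\[
P_1\to P_0,\qquad P_k\to P_{k-1}\oplus P_{k+1}\to P_k\quad(0<k<e),\qquad P_{e-1}\to P_e.
\]
So $A$ has finite global dimension. Let $\cC$ be the bounded derived category of finitely generated graded right $A$-modules. Subcategories of $\cC$ are always taken to be stable under $\langle1\rangle$.

Letting $y$ act as $x$ makes $\cV(\bk)=V_{k_1}\otimes\dots\otimes V_{k_d}$ a left $A$-module. We obtain a functor
\[
\Phi=-\otimes^L_A\cV\colon\cC\longrightarrow\Db_{\tG}(X).
\]
It kills the thick subcategory $\cN_0$ generated by the projectives $A(-,\bk)$ with some $k_a=0$.

For $k\ge1$ put
\[
\Delta_k=P_k/P_{k-1},\qquad D_k=Z(k,-)/yZ(k-1,-),\qquad\nabla_k=D_k^*.
\]
Thus $D_k(j)$ is $\C$ for $j\ge k$ and zero otherwise. The module $\nabla_k$ is the cokernel of the injection $y\colon P_e/P_k\to P_e/P_{k-1}$. For a shape $\la$ with $d$ boxes, define $A$-modules $\Delta_\la$, $D_\la$ and $\nabla_\la=D_\la^*$ in the usual way: take $|\la^{(k)}|$ tensor factors with index $k$, twist by the Specht modules, and induce. Then
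\[
\Phi(\Delta_\la)=\cQ_\la,\qquad \Phi(\nabla_\la)=\bigotimes_k\bS^{\la^{(k)}}C_k,\qquad C_k=[W/V_k\xrightarrow{x}W/V_{k-1}],
\]
with $C_k$ in degrees $-1,0$. Since $\Delta_j\otimes^L_ZD_k=\delta_{jk}\C$, we have
\begin{equation}\label{eq:orth}
\RHom_A(\Delta_\mu,\nabla_\la)=\delta_{\la\mu}\C,\qquad\RHom_A(\cN_0,\nabla_\la)=0.
\end{equation}
Put $h(\la)=\sum_kk|\la^{(k)}|$.

\begin{lem}\label{lem:filt}
For $M\in\cC$, the object $\Phi(M)$ is an iterated extension of the objects $(M\otimes^L_AD_\la)\otimes\cQ_\la$. They come in order of increasing $h(\la)$, and those with equal $h(\la)$ form a direct sum. Likewise, $M$ is an iterated extension of an object of $\cN_0$ and the objects $(M\otimes^L_AD_\la)\otimes\Delta_\la$.
\end{lem}

\begin{proof}
The $Z$-module $j\mapsto V_j$ has the submodules $j\mapsto V_{\min(j,k)}$, with successive quotients $D_k\otimes Q_k$. Take the $d$th tensor power of this filtration and apply Schur--Weyl duality. For the second claim, replace $V_j$ by $P_j$.
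\end{proof}

\begin{lem}\label{lem:acyc}
Let $Z_1,\dots,Z_d$ each be $\C[y]$ or a category of the form $Z$. Let $M$ be a graded right $\bigotimes_aZ_a$-module that is free of finite rank over $S$. Suppose that $D^a$ is a left $Z_a$-module killed by $y$, with a two-term projective resolution. Then $\operatorname{Tor}_{>0}(M,\boxtimes_aD^a)=0$.
\end{lem}

\begin{proof}
The Tor groups have finite length, and are computed by a complex of free $S$-modules of length $d=\dim S$. Apply the acyclicity lemma \cite[Lemme 1.8]{PS}.
\end{proof}

\begin{lem}\label{lem:loc}
If $\la$ is good, then $\RHom_A(M,\nabla_\la)\to\RHom_G(\Phi M,\Phi\nabla_\la)$ is an isomorphism for all $M\in\cC$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:filt} and \eqref{eq:orth}, we may take $M=\Delta_\mu$ with $\mu$ good. The canonical map $\cQ_\la\to\Phi\nabla_\la$ is nonzero, because it is split injective at a point with $x=0$. It therefore suffices to prove that $\RHom_G(\cQ_\mu,\Phi\nabla_\la)=\delta_{\la\mu}\C$. We use induction on $e$.

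Let primes refer to the flag in $W'=W/V_1$. Then $P=(\GL(V_1)\times P')\ltimes H$ with $H=\Hom(W',V_1)$, and $x=(b,x')\in H\oplus\fn'$. The factors $Q_k$ and $C_k$ with $k\ge2$ come from $W'$. The inductive step thus follows from this claim: the part of $R\Gamma(H,\bS^{\la^{(1)}}C_1)$ that is polynomial for $\GL(V_1)$ equals $\bS^{\la^{(1)}}V_1\otimes\C[\fn']$.

Let $U$ be a vector space of dimension $n_1$. The complex $\Sym(U\otimes C_1)=\bigoplus_\nu\bS^\nu U\otimes\bS^\nu C_1$ is the Koszul complex of the equation $\phi x=0$ on $\fn\times\Hom(W,U^\vee)$. Write $\phi=(\phi_1,\phi')$ with $\phi_1=\phi|_{V_1}$, and compute $H$-cohomology by the Chevalley--Eilenberg complex. Each term is the tensor product of $\C[\phi_1]=\Sym(U\otimes V_1)$ with a polynomial representation of $\GL(V_1^\vee)$. The quotient $\C[\phi_1,\det\phi_1^{-1}]/\C[\phi_1]$ has no polynomial $\GL(V_1)$-constituent, and tensoring with such a representation creates none. So inverting $\det\phi_1$ does not change the polynomial part.

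After this inversion, the equation reads $b=-\phi_1^{-1}\phi'x'$, and $H$ acts simply transitively on the coordinate $\phi'$. The cohomology is then $\C[\phi_1,\det\phi_1^{-1}]\otimes\C[\fn']$ in degree zero. Its polynomial part is $\bigoplus_\nu\bS^\nu U\otimes\bS^\nu V_1\otimes\C[\fn']$, which proves the claim.
\end{proof}

\subsection{Weighted KLR categories}\label{sec:klr}
Let $E=\R^d\times\R^e\times\R$, with coordinates $(\theta,\tau,\kappa)$ and projection $p=(\tau,\kappa)$. We use the following linear forms on $E$:
\begin{itemize}
\item the \emph{roots} $\theta_a-\theta_b$, for $a<b$;
\item the \emph{weights of type $0$}, namely $\theta_a-\theta_b-\kappa$ for $a\ne b$;
\item the \emph{weights of type $k$}, namely $\tau_k-\theta_a$, for $1\le k\le e$.
\end{itemize}
For such a form $\chi$, let $\bar\chi\in S$ be its value at $(y,0,0)$. For $\eta\in E$, let $\cH_\eta$ be the set of forms vanishing at $\eta$, and let $\fS_\eta\subset\fS_d$ be the stabilizer of $\eta$.

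The objects of the category $R_\eta$ are the points $\xi\in E$ at which no form in $\cH_\eta$ vanishes. For $J\subset\{0,\dots,e\}$, let $\ve^J_\xi$ be the product of the $\bar\chi$ over the weights $\chi\in\cH_\eta$ that have type in $J$ and satisfy $\chi(\xi)>0$. Set
\[
R_\eta(\xi,\xi')=\{f\in\C(y)\rtimes\fS_\eta\mid f(\ve^J_\xi S)\subset\ve^J_{\xi'}S\text{ for all }J\}.
\]
With $\deg y_a=2$, the degree of $f$ is its degree as an operator plus $|\xi|-|\xi'|$. Here $|\xi|$ is the number of weights in $\cH_\eta$ that are positive at $\xi$. We freely adjoin finite direct sums and shifts.

An object matters only through its chamber; in particular $\xi$ and $\xi-\eta$ give the same object. Write $R=R_0$. For small $\epsilon>0$, the rule $\xi\mapsto\eta+\epsilon\xi$ defines a graded functor $\Ind\colon R_\eta\to R$ that is the identity on operators. Indeed, the additional factors of $\ve^J$ form an $\fS_\eta$-invariant polynomial that is independent of $\xi$.

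We use the standard description of the nil-Hecke algebra (cf.\ \cite{KK}):
\begin{quote}
$(*)$ An operator $\sum f_ww$ preserves $S$ if and only if the $f_w$ have at most simple poles, only along roots $\bar\alpha$, and $f_w+f_{s_\alpha w}$ is regular along $\bar\alpha$.
\end{quote}

A \emph{gallery} is a path that crosses the hyperplanes of $\cH_\eta$ one at a time, each at most once. We attach a morphism to each crossing. It is $\bar\chi$ if a weight $\chi$ becomes positive, $1$ if a weight becomes negative, and $\bar\alpha^{-1}(1-s_\alpha)$ at a root $\alpha$. The last is a morphism because the $\ve^J$ are $s_\alpha$-invariant next to that wall. Let $\psi(\xi,\xi')$ be the composite along a gallery from $\xi$ to $\xi'$. Its degree is the number of separating weights minus twice the number $\ell(\xi,\xi')$ of separating roots. Expanding the product gives
\begin{equation}\label{eq:lead}
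\psi(\xi,\xi')=\pm c(\xi,\xi')+\sum_{\ell(u\xi,\xi')<\ell(\xi,\xi')}f_uu,\qquad
c(\xi,\xi')=\frac{\prod_{\chi(\xi)<0<\chi(\xi')}\bar\chi}{\prod_{\alpha\text{ separating}}\bar\alpha}.
\end{equation}
Here $\chi$ runs over weights, and the inequality holds because each reflection in the expansion folds the gallery.

\begin{lem}\label{lem:basis}
For any choice of galleries, the elements $\psi(w\xi,\xi')w$, $w\in\fS_\eta$, form a basis of $R_\eta(\xi,\xi')$ both as a left and as a right $S$-module.
\end{lem}

\begin{proof}
Let $f$ be a morphism, and choose $w$ in its support with $\ell(w\xi,\xi')$ maximal. By \eqref{eq:lead} and induction, it suffices to show that $f_w\in c(w\xi,\xi')S$. We may assume $w=1$.

Fix a prime $\pi\in S$. If a root $\alpha$ does not separate $\xi$ from $\xi'$, then $f_{s_\alpha}=0$ by maximality. Apply $(*)$ to $(\ve^J_{\xi'})^{-1}f\ve^J_\xi$. It shows that $f_1\ve^J_\xi/\ve^J_{\xi'}$ is regular along $\pi$, except for a possible simple pole when $\pi$ is a separating root.

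Let $\Pi_j$ and $\Pi'_j$ be the sets of weights $\chi\in\cH_\eta$ of type $j$, with $\bar\chi$ proportional to $\pi$, that are positive at $\xi$ and at $\xi'$ respectively. If these two sets are nested for every $j$, then $J=\{j\mid\Pi_j\subset\Pi_j'\}$ gives the required bound on the order of $f_1$.

Otherwise $\Pi_0=\{\pm\alpha-\kappa\}$ and $\Pi_0'=\{\mp\alpha-\kappa\}$ for a separating root $\alpha$ with $\pi=\bar\alpha$, and $c(\xi,\xi')$ has order zero along $\pi$. In this case $s_\alpha(\ve^{\{0\}}_\xi)/\ve^{\{0\}}_\xi\equiv-1$ modulo $\pi$. Applying $(*)$ with $J=\emptyset$ and $J=\{0\}$ shows that both $f_1+f_{s_\alpha}$ and $f_1-f_{s_\alpha}$ are regular along $\pi$. Hence so is $f_1$.
\end{proof}

\begin{lem}\label{lem:mackey}
For an object $\xi$ of $R$ there are isomorphisms, natural in the object $\zeta$ of $R_\eta$,
\[
R(\xi,\Ind\zeta)\cong\bigoplus_{w\in\fS_\eta\backslash\fS_d}R_\eta(w\xi,\zeta),\qquad
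R(\Ind\zeta,\xi)\cong\bigoplus_{w\in\fS_\eta\backslash\fS_d}R_\eta(\zeta,w\xi).
\]
The summand $w$ is shifted up by the degree of $\psi(w\xi,\Ind w\xi)$.
\end{lem}

\begin{proof}
Compose with $\psi(w\xi,\Ind w\xi)w$, respectively with $w^{-1}\psi(\Ind w\xi,w\xi)$. These galleries cross only hyperplanes outside $\cH_\eta$. Their $\fS_\eta$-translates therefore concatenate with galleries of $R_\eta$ to galleries of $R$. So bases as in Lemma~\ref{lem:basis} go to bases.
\end{proof}

For $f\in R_\eta(\xi,-\xi)$ put $\tr f=f_1/c(\xi,-\xi)$. This lies in $S$ by Lemma~\ref{lem:basis}.

\begin{lem}\label{lem:dual}
The pairing $(g,f)\mapsto\tr(gf)$ identifies $R_\eta(\zeta,-\xi)$ with the dual $\Hom_S(R_\eta(\xi,\zeta),S)$, naturally in $\zeta$.
\end{lem}

\begin{proof}
Use the bases $g^w=w^{-1}\psi(\zeta,-w\xi)$ and $f^w=\psi(w\xi,\zeta)w$. Put $\ell_u=\ell(u\xi,\zeta)$. By \eqref{eq:lead}, $f^w$ is supported on $w$ and on elements $u$ with $\ell_u<\ell_w$. Similarly, $g^w$ is supported on $w^{-1}$ and on elements $u^{-1}$ with $\ell_u>\ell_w$. So the matrix $\tr(g^wf^{w'})$ is triangular. Its diagonal entries are $\pm1$, because galleries from $w\xi$ to $\zeta$ and from $\zeta$ to $-w\xi$ concatenate to a gallery.
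\end{proof}

\subsection{Resolutions}
Put $\omega=((1,2,\dots,e),0)\in\R^e\times\R$. When $\kappa=0$, the product of the positive weights of type $0$ is a Vandermonde determinant, up to sign. So an object of $R$ over $\omega$ is determined by the tuple $\bk$ with $k_a=\#\{k\mid\tau_k<\theta_a\}$. By Lemma~\ref{lem:basis}, the full subcategory on these objects is $A$. Every object $\xi$ of $R$ thus gives a right $A$-module
\[
M_\xi(\bk)=R(\bk,\xi).
\]
We regard a configuration $\theta$ as the object $(\theta,\vt,1)$. Lemma~\ref{lem:gkm} will show that the two meanings of $M_\theta$ agree.

\begin{lem}\label{lem:base}
If the closure of the chamber of $\xi$ contains a point $\eta$ over $\omega$, then $\xi$ is a summand of a sum of objects $\bk$.
\end{lem}

\begin{proof}
We have $\xi=\Ind\xi$. Let $A_\eta\subset R_\eta$ be the full subcategory of objects with $p=0$. The functor $\Ind$ maps it to $A$, so it suffices to work in $R_\eta$.

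By Lemma~\ref{lem:basis}, $A_\eta=(\bigotimes_aZ_a)\rtimes\fS_\eta$, where each $Z_a$ is either $\C[y]$ or the category $Z$ for $e=1$. The graded simple $Z_a$-modules satisfy the hypothesis of Lemma~\ref{lem:acyc}. Hence $M=R_\eta(-,\xi)|_{A_\eta}$ is projective over $\bigotimes Z_a$, and so over $A_\eta$.

Choose a sum $\zeta$ of objects of $A_\eta$ and a morphism $f\colon\zeta\to\xi$ inducing a surjection onto $M$. Let $\sigma$ be a section of this surjection. Since $A_\eta$ is stable under negation, Lemma~\ref{lem:dual} gives $g\colon\xi\to\zeta$ with $\tr(gu)=\tr\sigma(u)$ for all $u\colon-\zeta\to\xi$. The same lemma then shows that $gu=\sigma(u)$ for every $u\in M$. So $fg$ acts as the identity on $M$. As $M$ contains nonzero polynomials, $fg=1$.
\end{proof}

\begin{prop}\label{prop:wall}
For configurations $\theta,\theta'\in\R^d$ we have $\RHom_A(M_\theta,M_{\theta'})=R(\theta,\theta')$, concentrated in cohomological degree zero.
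\end{prop}

\begin{proof}
Put $p_s=(\vt,1)+s\omega$. For an object $\xi$ over this line, let $b(\xi)$ be the supremum of those $s$ for which its chamber meets the fibre over $p_s$. This function takes finitely many values. We prove by descending induction on $b=b(\xi)$ that
\[
R(\xi,\xi')\xrightarrow{\ \sim\ }\RHom_A(M_\xi,M_{\xi'})\quad\text{whenever $\xi'$ lies over $p_s$ with $s<b$.}
\]
Chambers are open, so this includes the proposition.

If $b=\infty$, the closure of the chamber of $\xi$ contains a point over $\omega$. The claim then follows from Lemma~\ref{lem:base} and the Yoneda lemma.

Otherwise the closure contains a point $\eta$ over $p_b$, and $\xi=\Ind\xi$. Call an object of $R_\eta$ \emph{forward} if it lies over $\R_{>0}\,\omega$. Resolve the restriction of $R_\eta(-,\xi)$ to the forward objects by finite sums of representable functors. This gives a complex
\[
K_\bullet=[\cdots\to\zeta_1\to\zeta_0\to\xi],
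\]
where the $\zeta_i$ are sums of forward objects, such that $R_\eta(\zeta,K_\bullet)$ is exact for every forward $\zeta$. This exact complex of free $S$-modules is bounded above, hence split. By Lemma~\ref{lem:dual}, $R_\eta(K_\bullet,-\zeta)$ is exact as well.

The objects $w\bk$ are forward. The objects $w\xi'=w\xi'-\eta$ are negatives of forward objects, since $s<b$. Lemma~\ref{lem:mackey} now shows that both $M_{\Ind K_\bullet}$ and $R(\Ind K_\bullet,\xi')$ are exact. The inductive hypothesis applies to the summands of each $\Ind\zeta_i$, as they lie over points $p_{s'}$ with $s'>b$. Therefore
\[
\RHom_A(M_\xi,M_{\xi'})=R(\Ind\zeta_\bullet,\xi')\simeq R(\xi,\xi').\qedhere
\]
\end{proof}

\begin{lem}\label{lem:add}
Let $\theta^+$ be obtained from $\theta$ by appending $r$ entries that are far apart and far to the right. Define $\theta^-$ in the same way, with entries far to the left. Then $M_{\theta^+}$ and $M_{\theta^-}$ are induced from $M_\theta\boxtimes P_e^{\boxtimes r}$ and $M_\theta\boxtimes P_0^{\boxtimes r}$ respectively. In particular,
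\[
\Phi(M_{\theta^+})=\Phi(M_\theta)\otimes W^{\otimes r}
\]
naturally in $\theta$. Here $y_{d+1},\dots,y_{d+r}$ act by $x$, and $\fS_r$ permutes the factors.
\end{lem}

\begin{proof}
Take $\eta=((0^d,(\pm1)^r),0,0)$. Between objects whose last $r$ entries are far apart, the morphisms of $R_\eta$ are those for $d$ entries, tensored with $\C[y_{d+1},\dots,y_{d+r}]\rtimes\fS_r$. A projective resolution of $M_\theta$ therefore gives a complex in $R_\eta$ that is exact under every $R_\eta(w\bk,-)$. By Lemma~\ref{lem:mackey}, applying $\Ind$ turns it into a resolution of $M_{\theta^\pm}$. This resolution is the induced one.
\end{proof}

\section{Tilting bundle}

\subsection{The construction}

\begin{lem}\label{lem:gkm}
Let $\delta=\prod(y_a-y_b)$, taken over the pairs $a<b$ with $|\theta_a-\theta_b|<1$. Then $R(\bk,\theta)$ consists of the operators $\delta^{-1}\sum_w g_ww$ where $(g_w)$ satisfies conditions \textup{(a)} and \textup{(b)}. Hence \eqref{eq:def} is $M_\theta\otimes_A\cV$.
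\end{lem}

\begin{proof}
Apply $(*)$ to $(\ve^J_\theta)^{-1}f\ve^J_\bk$. Along $y_a$, the conditions for all $J$ amount to (b). Along a root $\bar\alpha$, the factors of type $k\ge1$ have no effect. The factors of type $0$ multiply $f_w$ by $\pm\operatorname{sgn}(w)\delta$. If $\bar\alpha$ divides $\delta$, this imposes nothing beyond the case $J=\emptyset$, which is (a). If not, it forces $f_w$ to be regular along $\bar\alpha$.
\end{proof}

We next realize tableaux as the basis of an $R$-module. Let $\la$ be a shape with $d$ boxes, and index the coordinates of $\R^d$ by its boxes. Suppose that each difference $\tau_k-\tau_l$, $k\ne l$, is either non-integral or at least $4d$ in absolute value. Put
\[
\eta=\bigl((\tau_k+j-i)_{(i,j,k)},\,\tau,\,1\bigr).
\]
For a tableau $T$ of shape $\la$, let $\deg^\tau T$ be the number of weights, minus twice the number of roots, that take values of opposite sign at $(T,\vt,1)$ and at $\eta$. In the next two lemmas $\vt$ may be any point of $\R^e$.

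\begin{lem}\label{lem:tab}
There is an irreducible graded $R_\eta$-module $Y_\la$ such that the induced module $I^\tau_\la=R\otimes_{R_\eta}Y_\la$ has the following properties. Its value at $(\theta,\vt,1)$ has a basis indexed by the $\theta$-tableaux $T$ of shape $\la$, with $T$ in degree $\deg^\tau T$. It has a resolution by finite sums of modules $R(\Ind\zeta,-)$.
\end{lem}

\begin{proof}
Consider the tree obtained from the line $\Z$ by attaching a vertex $\star$ to $0$. An object $(\theta',\tau',\kappa')$ of $R_\eta$ gives one word in this tree for each $k$. To form it, place the letter $j-i$ at the point $\theta'_{(i,j,k)}-\tau'_k-(j-i)\kappa'$, place $\star$ at $0$, and read from left to right. The hyperplanes of $\cH_\eta$ are the loci where equal or adjacent letters meet.

The morphisms attached to crossings are, up to sign, the operators of the polynomial representation of the KLR algebra \cite[\S2.3]{KL}. The standard spanning set of that algebra maps to the basis of Lemma~\ref{lem:basis}. So $R_\eta$ is equivalent to a tensor product of $e$ KLR algebras of this tree, with the dots on $\star$ set to zero.

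We use the following result of Kleshchev and Ram \cite[Theorem 3.4]{KR}. Suppose that, in some word, any two equal letters have at least two letters adjacent to them in between. Then there is an irreducible graded module concentrated in degree zero, on which the dots vanish. It has one basis vector for each word obtained from the given one by commuting distinct non-adjacent letters.

Apply this to the words consisting of $\star$ followed by the content sequence of a standard tableau of shape $\la^{(k)}$. Let $Y_\la$ be the tensor product of the resulting modules. By Lemma~\ref{lem:mackey}, induction is exact and $I^\tau_\la(\xi)=\bigoplus_wY_\la(w\xi)$. Exactness gives the resolution. A coset $w$ contributes exactly when it is represented by a filling $T$ for which $T(i,j,k)-(j-i)$ exceeds $\vt_k$ and increases along rows and columns. This is the tableau condition, and $T$ is unique within its coset. The degree is the shift in Lemma~\ref{lem:mackey}.
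\end{proof}

\begin{lem}\label{lem:deg}
If $\tau_k=4dk$, then $\deg^\tau T=\deg T$.
\end{lem}

\begin{proof}
Take two boxes whose coordinates at $\eta$ differ by $u_0\ge0$, and let $u$ be the corresponding difference of their entries. They contribute to $\deg^\tau T$ through the hyperplanes $u=\pm1$ and $u=0$.

If $u_0\ge2$, the contribution is $\operatorname{sgn}u$ for $|u|<1$, and zero otherwise. This agrees with $\deg T$. Indeed, within one component, $|u|<1$ forces the box of larger content to lie in an earlier row.

Suppose $u_0=1$. If the box of larger content lies weakly southeast of the other, then $u>1$ and there is no contribution. Otherwise $u<1$, and the contribution is one less than in $\deg T$. If $u_0=0$, the contribution is one more than in $\deg T$.

The weights of type $l\ne k$ contribute as in $\deg T$. The weight of type $k$ at the box $(i,j,k)$ contributes one more than in $\deg T$ if $i>j$, and the same amount otherwise.

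Assign each discrepancy of a pair to its lower box. The total discrepancy at $(i,j,k)$ is then $-\min(i-1,j)+\min(i,j)-1$, plus $1$ if $i>j$. This is zero in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:acyc}, $M_\theta\otimes_A^LD_\la$ is concentrated in cohomological degree zero. By Lemma~\ref{lem:filt}, $\Phi(M_\theta)$ is therefore a vector bundle, equal to $\cB_\theta$. It remains to show that, for every shape $\la$, good or bad,
\begin{equation}\label{eq:mult}
\dim_q(M_\theta\otimes_AD_\la)=\sum_{T\text{ of shape }\la}q^{\deg T}.
\end{equation}

Let $I=I^\tau_\la$ with $\tau_k=4dk$. Every chamber adjacent to $\eta$ has the point $((k)_{(i,j,k)},\omega)$ in its closure. So Lemma~\ref{lem:base} applies to every $\Ind\zeta$, and the resolution in Lemma~\ref{lem:tab} gives $I(\theta)=M_\theta\otimes^L_AI|_A$. By Lemmas~\ref{lem:tab} and~\ref{lem:deg}, it now suffices to show that $I|_A$ and $D_\la$ have the same graded composition factors.

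Represent $\bk$ by a point with $\kappa=1$ whose other coordinates are far apart. The degree formula shows that $I(\bk)$ is concentrated in degree $\sum_ak_a-h(\la)$, as is $D_\la(\bk)$. We compare the two as representations of the stabilizer of $\bk$. Let $\fS'$ be a Young subgroup of the stabilizer, with antisymmetrizing idempotent $\pi$. The characters induced from the sign characters of such subgroups span the class functions. So it is enough to prove that $\dim\pi I(\bk)=\dim\pi D_\la(\bk)$.

Gather the entries in each $\fS'$-orbit into a cluster of diameter less than $1$, and call the resulting object $\xi$. Each $\ve^J_\xi$ is $\fS'$-invariant. It equals $\ve^J_\bk$, up to sign and possibly division by the Vandermonde determinant of $\fS'$. Hence $\pi$ is a morphism in both directions between $\bk$ and $\xi$. Moreover, $R(\xi,\xi)$ contains $\End_{S^{\fS'}}(S)$, a matrix algebra of size $|\fS'|$ in which $\pi$ has rank one. Thus $\dim\pi I(\bk)=\dim I(\xi)/|\fS'|$.

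This number counts fillings of $\la$ by clusters, each used as often as its size, that increase strictly along rows and weakly down columns. A cluster with label $k_a$ may be used only in the components $k\le k_a$. By Pieri's formula, the same fillings count $\dim\pi D_\la(\bk)$.
\end{proof}

\subsection{Generation}
For good shapes of equal size, write $\mu\le\la$ if $\beta(\la)$ majorizes $\beta(\mu)$. Call a $\tG$-bundle \emph{$\la$-triangular} if, up to shifts, it has the layer $\cQ_\la$ exactly once, and its other layers are bundles $\cQ_\mu$ with $\mu<\la$.

\begin{lem}\label{lem:tri}
There is exactly one $\theta(\la)$-tableau of shape $\la$. The shape of any other has a smaller sum of positions. If $\la$ is good, then $\cB_\la$ is $\la$-triangular.
\end{lem}

\begin{proof}
Each entry of a tableau exceeds the position of its box. So a $\theta(\la)$-tableau of shape $\mu$ matches the boxes of $\mu$ with boxes of $\la$ of weakly larger position. If the sums of positions agree, then so do the multisets of positions, and $\mu=\la$. The tableau is then unique, since entries increase along diagonals. The tautological filling is indeed a tableau.

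Adding a box of position $u$ moves a bead from $u$ to $u+1$. This raises $\sum_i(\beta_i-t)_+$ by $(u+1-t)_+-(u-t)_+$, which is nondecreasing in $u$. So for good shapes, the matching gives $\sum(\beta_i(\mu)-t)_+\le\sum(\beta_i(\la)-t)_+$ for all $t$. This means $\mu\le\la$.
\end{proof}

\begin{lem}\label{lem:gen}
Choose a $\la$-triangular bundle $\cF_\la$ for each restricted $\la$. These bundles classically generate $\Db(X)$, and their classes span $K_0(X)$.
\end{lem}

\begin{proof}
Given a good $\la$, write $\beta(\la)=\beta(\la_0)+\nu$ with $\la_0$ restricted and $\nu$ a partition with at most $N$ rows. The beads of any layer of $\cQ_\mu\otimes\bS^\nu W$ are a rearrangement of $\beta(\mu)+\gamma$, for some weight $\gamma$ of $\bS^\nu W$. They are therefore majorized by $\beta(\mu)+\nu$. Equality requires $\gamma=\nu$, and this layer occurs exactly once. Hence $\cF_{\la_0}\otimes\bS^\nu W$ is $\la$-triangular.

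By induction on the order, every $\cQ_\la$ lies in the triangulated category generated by the $\cF_{\la_0}$. The classes of the $\cQ_\la$ span $K_0(X)$. The $\cQ_\la$ also include all negative powers of the very ample line bundle $\bigotimes_k\det V_k^\vee$, and these classically generate $\Db(X)$ by \cite[Theorem 4]{Or}.
\end{proof}

\subsection{Ext vanishing}
A shape is bad exactly when one of its boxes has negative position. Call a configuration \emph{bad} if it has a negative entry. All tableaux of a bad configuration have bad shape, and $\theta(\la)$ is bad when $\la$ is. Let $\cN\subset\cC$ be the thick subcategory generated by $\cN_0$ and the $\Delta_\la$ with $\la$ bad. Then $\Phi(\cN)=0$.

\begin{lem}\label{lem:bad}
The modules $M_\theta$ classically generate $\cC$, and those with $\theta$ bad classically generate $\cN$.
\end{lem}

\begin{proof}
We use induction on $d$. The first assertion for $d-1$, together with Lemma~\ref{lem:add} for $\theta^-$, shows that $\cN_0$ lies in the thick subcategory generated by the bad $M_\theta$. Modulo $\cN_0$, the module $M_\theta$ is an iterated extension of modules $\Delta_\la$ with the multiplicities \eqref{eq:mult}, by Lemma~\ref{lem:filt}. In particular, the bad $M_\theta$ lie in $\cN$. Both assertions now follow from Lemma~\ref{lem:tri}, by induction on the sum of positions.
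\end{proof}

The next proof is an instance of silting reduction \cite{AI}.

\begin{prop}\label{prop:hom}
For configurations $\theta,\theta'\in\R^d$ we have $\Ext_G^{>0}(\cB_\theta,\cB_{\theta'})=0$. The space $\Hom_G(\cB_\theta,\cB_{\theta'})$ is the quotient of $R(\theta,\theta')$ by the morphisms that factor through sums of bad configurations.
\end{prop}

\begin{proof}
Let $\cC'$ be the triangulated category generated by the $\nabla_\la$ with $\la$ good. By \eqref{eq:orth}, $\Hom(\cN,\cC')=0$. The resolution of $\nabla_k$ in \S\ref{sec:taut} shows that $\nabla_\la$ is an iterated extension of $\Delta_\la$ and of shifts of modules $\Delta_\mu$ with $h(\mu)>h(\la)$. So $\cN$ and $\cC'$ together generate $\cC$, and there is a triangle
\[
B\longrightarrow M_{\theta'}\longrightarrow C,\qquad B\in\cN,\quad C\in\cC'.
\]
By Lemma~\ref{lem:loc}, $\RHom_G(\cB_\theta,\cB_{\theta'})=\RHom_A(M_\theta,C)$.

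By Lemma~\ref{lem:bad} and Proposition~\ref{prop:wall}, $B$ is a bounded complex whose terms are summands of sums of bad modules $M_{\theta''}$. For bad $\theta''$ and $i>0$ we have $\Ext^i(M_{\theta''},B)=\Ext^i(M_{\theta''},M_{\theta'})=0$. Hence a top term of $B$ in positive degree can be split off, and we may assume that $B$ lies in degrees $\le0$. Then $\Ext^{>0}(M_\theta,B)=0$, and every map $M_\theta\to B$ factors through the term in degree zero. The long exact sequence of the triangle gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Every irreducible representation of $G$ occurs in some $W^{\otimes r}\otimes(W^\vee)^{\otimes r'}$. So for (ii) it suffices to show that
\[
\Ext^{>0}_G(\cB_\theta\otimes W^{\otimes r},\cB_{\theta'}\otimes W^{\otimes r'})=0.
\]
By Lemma~\ref{lem:add}, both arguments are bundles of configurations. If these have different sizes, the centre of $G$ forces the vanishing. If they have equal size, Proposition~\ref{prop:hom} applies. Part (iii) follows from (ii) and Lemmas~\ref{lem:tri} and~\ref{lem:gen}.
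\end{proof}

\begin{rmk}\label{rmk:tseu}
Let $n=2$ in \S\ref{sec:ex}, and let $\theta$ be a path with $d=N-1+k$. Every $\theta$-tableau of good shape has degree $1$. So the layers of $\cB_\theta$ are those of the bundle $\cE_k\otimes\det V$ of \cite{Ts}, in the same order and with the same relative shifts.

By \cite[Lemma 3.2]{Ts}, the only higher extension groups between these layers are the groups $\Ext^1$ between consecutive ones, and their $\tG$-invariant parts are one-dimensional. There are no $\tG$-equivariant maps between distinct layers. If one of the consecutive extension classes in $\cB_\theta$ vanished, then $\cB_\theta$ would split there and have a self-extension. Hence $\cB_\theta\cong\cE_k\otimes\det V$.

If $\nu_1\le N-3$, all entries of $\theta(\nu,\emptyset)$ are less than $\vt_2$. Then $\bS^\nu V$ is a summand of $\cB_{(\nu,\emptyset)}$, by Lemma~\ref{lem:filt}. This accounts for all summands of Tseu's tilting bundle, twisted by $\det V$.
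\end{rmk}

\subsection{Koszulity}
The bundle $\cE_\la$ is $\la$-triangular. We first show that this property and Ext vanishing characterize it.

\begin{lem}\label{lem:uniq}
Every $\cB_\theta$ is a sum of shifts of the $\cE_\la$. Suppose that $\cF_\la$, for all good $\la$, are indecomposable $\la$-triangular bundles with no higher extensions among them. Then $\cF_\la$ is a shift of $\cE_\la$.
\end{lem}

\begin{proof}
By triangularity, a bundle $\cF$ whose layers are shifts of bundles $\cQ_\mu$ is represented by a minimal bounded complex of sums of shifts of the $\cE_\mu$. If the top term lies in degree $i>0$ and contains $\cE_\mu$, then $\Ext^i(\cE_\mu,\cF)\ne0$. The dual statement holds for a bottom term in negative degree. This proves the first claim.

If $\cF$ is $\la$-triangular, then only shapes $\mu\le\la$ occur in the complex, and $\cE_\la$ occurs only in degree zero. By induction, $\cF_\mu$ is a shift of $\cE_\mu$ for $\mu<\la$. So the complex for $\cF_\la$ is concentrated in degree zero, which proves the second claim.
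\end{proof}

We record graded multiplicities using $q=\langle-1\rangle$.

\begin{lem}\label{lem:pos}
The space $\Hom_G(\cE_\la,\cE_\mu)$ lies in degrees $\ge0$, and its part of degree zero is $\delta_{\la\mu}\C$. The multiplicity of $\cE_\mu$ in $\cB_\theta$ is invariant under $q\mapsto q^{-1}$.
\end{lem}

\begin{proof}
We use the realization of $R$ by constructible sheaves; compare \cite[Theorem B]{W1}. The weights of \S\ref{sec:klr} index the nonzero weight spaces of the $\GL_d$-module $\mathbf N=\mathfrak{gl}_d\oplus((\C^d)^\vee)^{\oplus e}$. Those positive at $\theta$ span a subspace $\mathbf N_\theta$ that is stable under a Borel subgroup $B$. Let $L_\theta$ be the direct image in $\mathbf N$ of the constant perverse sheaf on $\GL_d\times^B\mathbf N_\theta$.

The equivariant cohomology of $L_\theta$ is $S$. Its cohomology with supports in the subspace where the components indexed by $J$ vanish is $\ve^J_\theta S$. So there is a graded map $\Ext^\bullet_{\GL_d}(L_\theta,L_{\theta'})\to R(\theta,\theta')$, compatible with composition.

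The source is the equivariant Borel--Moore homology of a Steinberg variety \cite[\S8.6]{CG}. The Bruhat decomposition shows that it is free over $S$, with generators in the same degrees as the basis of Lemma~\ref{lem:basis}. The torus fixed points are isolated, so the map is injective by localization. Hence it is bijective.

By the decomposition theorem and the relative hard Lefschetz theorem \cite{BBD}, $L_\theta$ is a sum of shifts of simple perverse sheaves, with multiplicities invariant under $q\mapsto q^{-1}$. Between simple perverse sheaves there are no extensions of negative degree, and Schur's lemma holds in degree zero. By Proposition~\ref{prop:hom}, these properties pass to the corresponding summands of the $\cB_\theta$, each of which is zero or indecomposable. Since $\cE_\la$ occurs once in $\cB_\la$, it corresponds to an unshifted perverse sheaf.
\end{proof}

The following recursion is modelled on the algorithm of \cite{LLT}. For good $\la$ put
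\[
v_\la=\sum_Tq^{\deg^{\vt}T}\,|\operatorname{shape}T\rangle,
\]
summed over the $\theta(\la)$-tableaux of good shape. By Lemma~\ref{lem:tri}, $v_\la$ is $|\la\rangle$ plus lower terms.

\begin{prop}\label{prop:rec}
There are unique $c_\mu\in\Z[q+q^{-1}]$, for $\mu<\la$, such that
\[
v_\la+\sum_{\mu<\la}c_\mu v_\mu\in|\la\rangle+\sum_{\mu<\la}q\Z[q]\,|\mu\rangle.
\]
In the split Grothendieck group, $[\cE_\la]=[\cB_\la]+\sum_{\mu<\la}c_\mu[\cB_\mu]$.
\end{prop}

\begin{proof}
The condition determines the $c_\mu$ one at a time, in decreasing order. By Lemma~\ref{lem:pos} and triangularity, $[\cE_\la]$ has an expansion of the stated form with coefficients in $\Z[q+q^{-1}]$. We check that these coefficients satisfy the condition.

For good $\mu$, the module $I^\vt_\mu$ of Lemma~\ref{lem:tab} vanishes on bad configurations. By Proposition~\ref{prop:hom}, it defines an additive functor on summands of the $\cB_\theta$. It is generated by its value on $\cB_\mu$, which is $\C$ in degree zero, and it vanishes on $\cB_\nu$ for $\nu<\mu$. So it is a quotient of $\Hom_G(\cE_\mu,-)$. By Lemma~\ref{lem:pos}, $\dim_qI^\vt_\mu(\cE_\la)\in\delta_{\la\mu}+q\Z[q]$, which is the required condition.
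\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
The bundle $\cE$ is tilting by Theorem~\ref{thm:main}(ii) and Lemma~\ref{lem:gen}. The layers of $\cE_\la$ are given by Proposition~\ref{prop:rec} and Theorem~\ref{thm:main}(i).

The connected group $G$ fixes the central idempotents of the semisimple quotient of $\End(\cE_\la)_0$. As $G$ is reductive, they lift to invariant idempotents. So this quotient is simple. In other words, as a $\C^\times$-equivariant bundle, $\cE_\la\cong\cF_\la^{\oplus r_\la}$ with $\cF_\la$ indecomposable.

The bundle $\cE_\la\otimes W^{\otimes r}$ is also a sum of copies of $\cF_\la$, so it cannot contain two different shifts of one $\cE_\mu$. Its multiplicities are invariant under $q\mapsto q^{-1}$, by Proposition~\ref{prop:rec} and Lemmas~\ref{lem:add} and~\ref{lem:pos}. Hence it is a sum of unshifted bundles $\cE_\mu$.

A nonzero $G$-submodule $U\subset\Hom(\cE_\la,\cE_\mu)_j$ yields a nonzero $G$-equivariant map $\cE_\la\otimes W^{\otimes r}\to\cE_\mu\otimes W^{\otimes r'}$ of degree $j$, with matrix entries in $U$. By Lemma~\ref{lem:pos}, $j\ge0$. If $j=0$, some component of this map is an isomorphism of summands, so $U$ does not lie in the radical. Thus $\End(\cE)$ is non-negatively graded, and $\End(\cE)_0$ is semisimple.

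The group $K_0(X)$ is free of rank $N!/\prod n_k!$. By Lemma~\ref{lem:gen}, the classes $r_\la[\cF_\la]$ with $\la$ restricted are therefore a basis. So these $r_\la$ equal $1$, and $\End(\cE_\la)_0=\C$. It follows that $\End(\cE_\la)$ has no nontrivial idempotents.

Koszulity now follows by Kaledin's argument \cite[\S5.5]{BM}, as in \cite{Ts}. For simple modules $L_1,L_2$ in degree zero, $\Ext^i(L_1,L_2)_{-j}\ne0$ forces $j\ge i$. These modules correspond to complexes with proper support, and the volume form of $X$ has weight $D=\dim X$. Serre duality therefore pairs this space with $\Ext^{D-i}(L_2,L_1)_{j-D}$, which forces $j\le i$.
\end{proof}

\section{Invariance}

\subsection{Flop equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:flop}, first part]
Neither $R(\theta,\theta')$ nor the notion of a bad configuration depends on the order of the pairs $(n_k,\vt_k)$. By Proposition~\ref{prop:hom}, $\cB_\theta\mapsto\cB'_\theta$ is thus an equivalence between the additive categories that these bundles generate, with $G$-equivariant morphisms. It sends $\cE_\la$ to $\cE'_\la$, because $\cE_\la$ is the only summand of $\cB_\la$ that occurs in no lower $\cB_\mu$.

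By Lemma~\ref{lem:add}, the equivalence commutes with $-\otimes W^{\otimes r}$, compatibly with $\fS_r$ and with $x$. By Schur--Weyl duality, it is an equivalence of module categories over the polynomial representations of $G$. After inverting $\det W$, it becomes an equivalence of module categories over all representations.

Now $\Hom(\cB_\theta,\cB_{\theta'})$ is the $G$-module representing $U\mapsto\Hom_G(\cB_\theta\otimes U,\cB_{\theta'})$. So the full spaces of morphisms on $X$ and $X'$ are identified. This identification respects composition and the action of $\C[\mathfrak{gl}_N]$. In particular $\End(\cE)\cong\End(\cE')$, and tilting gives the equivalence.
\end{proof}

\subsection{The stratified Mukai flop}
We return to the setting of \S\ref{sec:ex}, and put $m=N-2n$. Then $\vt_2-\vt_1=m+\frac12$.

\begin{lem}\label{lem:selfdual}
We have $\cE\cong\cE^\vee\otimes\det V^{m+1}$ and $\cE'\cong\cE'^\vee\otimes\det V'^{m+1}$, equivariantly for $\C^\times$ up to shifts of the summands.
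\end{lem}

\begin{proof}
The operation $\cF\mapsto\cF^\vee\otimes\det V^{m+1}$ replaces the beads $\beta$ of a layer by $2\vt_1+m+2-n-\beta$ in the first component, and by $2\vt_2+1-(N-n)-\beta$ in the second. The two constants are equal. So the operation reflects the set of beads, which preserves majorization and the gaps between beads.

Twisting by $\det W$ raises all beads by one. After suitable such twists, the images of the $\cE_\la$ form a family as in Lemma~\ref{lem:uniq}. Hence they are again the $\cE_\la$, and the restricted ones are permuted up to powers of $\det W$. The same argument applies on $X'$.
\end{proof}

We compare kernels on the deformations
\begin{align*}
\cX&=\{(V,x,t)\mid \dim V=n,\ xW\subset V,\ (x-t)V=0\},\\
\cX'&=\{(F,x,t)\mid \dim F=N-n,\ (x-t)W\subset F,\ xF=0\},
\end{align*}
where $V'=W/F$. For deformations of tilting equivalences in general, see \cite{Ha}. Let $\Gamma$ be the fibre product of $\cX$ and $\cX'$ over $\mathfrak{gl}_N\times\mathbb A^1$. It is irreducible of dimension $D=\dim\cX$. Its fibre over $t=0$ has components $Z_0,\dots,Z_n$, where $x$ has generic rank $n-s$ on $Z_s$, and $\Gamma$ is smooth in codimension one.

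Cautis \cite[Theorem 4.1 and its proof]{Ca} shows that the reflexive sheaf
\begin{equation}\label{eq:cautis}
\textstyle\cO_\Gamma\bigl(\sum_s\binom{s+1}{2}Z_s\bigr)
\end{equation}
is the kernel of an equivalence whose restriction to $t=0$ is $\bT$.

\begin{proof}[Proof of Theorem~\ref{thm:flop}, second part]
\emph{Step 1: deformation.} Repeat \S\ref{sec:klr} over $\C[t]$, with $\overline{\tau_1-\theta_a}=t-y_a$. Lemmas~\ref{lem:basis}, \ref{lem:mackey} and~\ref{lem:add} hold with the same proofs. We obtain flat deformations of $R$, $A$ and $M_\theta$, and the deformed $A$ acts on the tautological bundles of $\cX$. The deformed $\Phi(M_\theta)$ restricts to $\cB_\theta$ at $t=0$. Since $\C^\times$ contracts the $t$-line, these objects are vector bundles without higher extensions. Their spaces of morphisms are free over $\C[t]$.

Proposition~\ref{prop:hom} then holds over $\C[t]$ by Nakayama's lemma. The same is true on $\cX'$, so the first part of the proof deforms. We keep the notation $\cE,\cE'$ for the deformed tilting bundles. They have a common endomorphism algebra $\Lambda$ over $\C[\mathfrak{gl}_N\times\mathbb A^1]$. The isomorphisms of Lemma~\ref{lem:selfdual} lift, because $\Ext^1$ vanishes.

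\emph{Step 2: the kernel is Cohen--Macaulay.} The resulting equivalence and its inverse have kernels
\[
\cK=\cE^\vee\boxtimes^L_\Lambda\cE',\qquad\cK'=\cE'^\vee\boxtimes^L_\Lambda\cE
\]
on $\cX\times\cX'$. Both lie in degrees $\le0$, and their cohomology sheaves are $\cO_\Gamma$-modules. The canonical bundles are trivial, so $\cK'\cong\cK^\vee[D]$. Locally, $\cK$ is therefore a complex of free modules in degrees $[-D,0]$ with support in codimension $D$. By the acyclicity lemma, it is a maximal Cohen--Macaulay sheaf on $\Gamma$. The same holds for $\cK'$, and $\cK'\cong\mathcal{H}om(\cK,\omega_\Gamma)$.

Let $\Omega$ be the common open subset of $\cX$, $\cX'$ and $\Gamma$ on which $x$ has rank $n$. Its complement in $\cX$ has codimension at least two, so every unit on $\Omega$ is constant. On $\Omega$ the kernel $\cK$ is a line bundle. It is trivial, because the equivalence sends $\cO=\cB_\emptyset$ to $\cO$. This gives an isomorphism $\varphi\colon\cE'|_\Omega\to\cE|_\Omega$.

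As $\cK$ is a torsion-free quotient of $\cE^\vee\otimes\cE'$ on $\Gamma$, it is the fractional ideal generated by the matrix entries of $\varphi$. Similarly, $\cK'$ is generated by those of $\varphi^{-1}$. Hence
\[
\textstyle\cK=\cO_\Gamma(\sum a_sZ_s),\qquad\cK'=\cO_\Gamma(\sum a'_sZ_s),
\]
where $a_s$ and $a'_s$ are the orders of the poles of $\varphi$ and $\varphi^{-1}$ along $Z_s$.

\emph{Step 3: the pole orders.} Near a general point of $\cX$ with $t=0$ and $\operatorname{rk}x=n-s$, this locus is cut out by $t$ and a matrix $b_0$ of size $s\times(m+s)$. The generic point of $Z_s$ lies in the chart $b_0=tb_1$ of its blow-up. So the volume form of $\cX$ vanishes along $Z_s$ to order $s(m+s)$. Duality then gives
\[
a_s+a'_s=s(m+s).
\]
In the same chart, the determinant of the map $\bar x\colon V'\to V$ induced by $x$ vanishes to order $s$.

By Lemma~\ref{lem:selfdual}, ${}^t\varphi^{-1}\otimes(\det\bar x)^{m+1}$ is a second isomorphism $\cE'|_\Omega\to\cE|_\Omega$. It differs from $\varphi$ by an automorphism of $\cE|_\Omega$, which extends to $\cX$. The two isomorphisms therefore have the same pole orders:
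\[
a_s=a'_s-(m+1)s.
\]
These two equations give $a_s=\binom s2$.

Finally, $\det\bar x$ identifies $\cO_\Gamma(\sum sZ_s)$ with $\det V\otimes\det V'^{-1}$. So the kernel \eqref{eq:cautis} is $\cK\otimes\det V\otimes\det V'^{-1}$. Restricting to $t=0$ proves the theorem.
\end{proof}

\end{document}
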